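# A short direct proof of the local characterisation of $H^s$-convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchinger, Burazin, Crnjac, Erceg, Jolić and Waurick proved that $H^s$-convergence for the fractional operators $-\operatorname{div}^s(A_n\nabla^s)$ on $\Omega$ is equivalent to classical $H$-convergence inside $\Omega$ together with weak-$*$ convergence outside. We give a short self-contained proof that yields both implications at once. It rests on one observation: the orthogonal projections onto fractional and classical gradients agree, after a cut-off, up to a compact operator. The proof uses no result of homogenisation theory. A separate supplement removes the hypothesis $|\partial\Omega|=0$.

## 1. Introduction

### The theorem

Let $d\ge1$ and $0<\alpha\le\beta$, and let $\Omega\subset\mathbb R^d$ be nonempty, open and bounded. Let $\mathcal M$ be the set of $A\in L^\infty(\mathbb R^d;\mathbb R^{d\times d})$ such that
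$$A(x)\eta\cdot\eta\ge\alpha|\eta|^2,\qquad A(x)^{-1}\eta\cdot\eta\ge\beta^{-1}|\eta|^2$$
for a.e. $x$ and all $\eta\in\mathbb R^d$. In particular $|A(x)\eta|\le\beta|\eta|$. No symmetry is assumed. We write $L=L^2(\mathbb R^d;\mathbb R^d)$, and $\|\cdot\|$ for the $L^2$ norm on $\mathbb R^d$.

For $0<t\le1$, the Riesz gradient $\nabla^t:H^t(\mathbb R^d)\to L$ is the Fourier multiplier with symbol $i\xi|\xi|^{t-1}$. Thus $\nabla^1=\nabla$. For $t<1$ and $u\in C_c^\infty(\mathbb R^d)$, an equivalent definition (see [9, 10]) is
$$\nabla^tu(x)=\mu_t\int_{\mathbb R^d}\big(u(y)-u(x)\big)\frac{y-x}{|y-x|^{d+t+1}}\,dy,\tag{1}$$
with a constant $\mu_t>0$. Let $H_0^t(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^t(\mathbb R^d)$, and let $H^{-t}(\Omega)$ be its dual.

Given $A_n,A\in\mathcal M$ and $f\in H^{-t}(\Omega)$, let $u_n,u\in H_0^t(\Omega)$ be the Lax–Milgram solutions of
$$\int_{\mathbb R^d}A_n\nabla^tu_n\cdot\nabla^tv=f(v)=\int_{\mathbb R^d}A\nabla^tu\cdot\nabla^tv\qquad\text{for all }v\in H_0^t(\Omega).\tag{2}$$
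We say that $A_n$ **$H^t$-converges** to $A$ if, for every $f$,
$$u_n\rightharpoonup u\ \text{ in }H_0^t(\Omega)\qquad\text{and}\qquad A_n\nabla^tu_n\rightharpoonup A\nabla^tu\ \text{ in }L.$$
For $t=1$ all these gradients vanish a.e. outside $\Omega$. So $H^1$-convergence is exactly the classical $H$-convergence of $A_n|_\Omega$ to $A|_\Omega$.

**Theorem 1** ([2, Theorem 1.3]). *Let $|\partial\Omega|=0$, $0<s<1$ and $A_n,A\in\mathcal M$. Then $A_n$ $H^s$-converges to $A$ if and only if $A_n|_\Omega$ $H$-converges to $A|_\Omega$ and $A_n\overset{*}{\rightharpoonup}A$ in $L^\infty(\mathbb R^d\setminus\overline\Omega;\mathbb R^{d\times d})$.*

### Earlier proofs

Caponi, Carbotti and Maione [5] introduced $H^s$-convergence. For $d\ge2$ and coefficients fixed outside $\Omega$, they showed that it follows from $H$-convergence and that its limits are unique. Theorem 1 is due to Buchinger, Burazin, Crnjac, Erceg, Jolić and Waurick [2]. Their proof has two parts.

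* **Sufficiency.** Inside $\Omega$ it invokes the proof of [5, Theorem 3.1]. That argument writes $\nabla^su_n$ as the gradient of a Riesz potential and uses oscillating test functions. It needs Tartar's theorem on $H$-convergence of transposes [12] and the Hardy–Littlewood–Sobolev inequality, with an extra argument for $d=1$. Outside $\Omega$ the proof uses a compactness lemma of Kreisbeck and Schönberger [8, Lemma 2.12].
* **Necessity.** This part is indirect. It combines sufficiency with the Murat–Tartar compactness theorem, weak-$*$ compactness of the coefficient class, and uniqueness of $H^s$-limits. Uniqueness in turn needs test functions whose fractional gradient takes a prescribed value at a point.

The later nonlinear version [4], with coefficients fixed outside $\Omega$, also obtains the converse from the local theory and a uniqueness lemma. The periodic case is treated by two-scale methods in [7]. I know of no proof of the full Theorem 1 other than that of [2].

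### What is new

We attach to each order $t$ a closed subspace $G_t\subset L$, consisting of the fields for which $A$ is the correct effective coefficient. A commutator identity shows that $G_t$ does not depend on $t$. Call this space $G$. The three convergences in Theorem 1 then say, respectively, that $G$ contains all fields, all fields living in $\Omega$, and all fields living outside $\Omega$.

This proof needs no $H$-compactness theorem, div–curl lemma, transposed problem, uniqueness of limits, Riesz potential or extraction of subsequences. It treats all dimensions alike. Its tools are Lax–Milgram, Plancherel and Young's convolution inequality. Sections 2 and 3 contain the whole proof, including the basic facts about $\nabla^t$. Section 4 extends the theorem to every bounded open set and is not needed for Theorem 1.

Several ingredients have antecedents. Converting fractional gradients into classical ones by a Fourier multiplier is the idea behind [5, 8, 9]; here we convert only the high frequencies. The operator $T_n^t$ below is of the Lippmann–Schwinger type used for composites (see [1]). Localising through compact commutators is in the spirit of Tartar [11]. Step 3 recovers a form of the Zhikov-type lemma of [2, Section 6], which is deduced there from Theorem 1; see also [3] for the local case. None of these results is assumed.

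## 2. Two lemmas

We first recall two standard facts, with proofs. Both hold for $0<t\le1$.

**(A) Poincaré and Rellich.** *We have $\|u\|\le C\|\nabla^tu\|$ on $H_0^t(\Omega)$. If $u_n\rightharpoonup0$ in $H_0^t(\Omega)$, then $\|u_n\|\to0$.*

Indeed, $|\hat u|\le|\Omega|^{1/2}\|u\|$, and by Plancherel
$$\|u\|^2\le\int_{|\xi|\le R}|\hat u|^2+R^{-2t}\|\nabla^tu\|^2 .$$
For small $R$ the integral is absorbed by the left side, which gives the first claim. If $u_n\rightharpoonup0$, then $\hat u_n\to0$ pointwise and boundedly. Letting $n\to\infty$ and then $R\to\infty$ gives the second.

**(B) Leibniz.** *For $\varphi\in C_c^\infty(\mathbb R^d)$ and $w\in H^t(\mathbb R^d)$,*
$$\|\nabla^t(\varphi w)-\varphi\nabla^tw\|\le C_{\varphi,t}\|w\|.$$
*Moreover, $\varphi w\in H_0^t(\Omega)$ if $\varphi\in C_c^\infty(\Omega)$ or $w\in H_0^t(\Omega)$.*

For $t=1$ the estimate is the product rule. For $t<1$ and $w\in C_c^\infty(\mathbb R^d)$, formula (1) shows that the difference equals
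$$\mu_t\int\big(\varphi(y)-\varphi(x)\big)\,w(y)\,\frac{y-x}{|y-x|^{d+t+1}}\,dy .$$
This is dominated by the convolution of $|w|$ with the integrable function $C\min(1,|z|)\,|z|^{-d-t}$, so Young's inequality applies. Both assertions now follow by density.

By (A), $\nabla^t$ is an isomorphism of $H_0^t(\Omega)$ onto a closed subspace
$$V_t=\nabla^tH_0^t(\Omega)\subset L.$$
Let $P_t$ be the orthogonal projection onto $V_t$. We identify functions with the corresponding multiplication operators.

**Lemma 1.** *If $r,t\in(0,1]$ and $\varphi\in C_c^\infty(\mathbb R^d\setminus\partial\Omega)$, then $P_t\varphi-\varphi P_r$ is compact on $L$.*

*Proof.* We have
$$P_t\varphi-\varphi P_r=\big((I-P_r)\varphi P_t\big)^*-(I-P_t)\varphi P_r .$$
So it suffices to show that $(I-P_t)\varphi P_r$ is compact for all $r,t$. This means that
$$\operatorname{dist}(\varphi\nabla^ru_n,V_t)\to0\qquad\text{whenever }u_n\rightharpoonup0\text{ in }H_0^r(\Omega).$$
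By (A), such a sequence satisfies $\|u_n\|\to0$. By linearity we may assume that $\varphi$ is supported either in $\mathbb R^d\setminus\overline\Omega$ or in $\Omega$.

In the first case $\varphi u_n=0$, so (B) gives $\|\varphi\nabla^ru_n\|\le C\|u_n\|\to0$.

In the second case fix $R>0$ and define $w_n\in H^t(\mathbb R^d)$ by $\hat w_n=\mathbf 1_{\{|\xi|>R\}}|\xi|^{r-t}\hat u_n$. Then $\nabla^tw_n$ is the part of $\nabla^ru_n$ with frequencies $|\xi|>R$. By Plancherel,
$$\|\nabla^ru_n-\nabla^tw_n\|\le R^r\|u_n\|,\qquad\|w_n\|\le R^{-t}\|\nabla^ru_n\|.$$
By (B), $\nabla^t(\varphi w_n)\in V_t$ and
$$\|\varphi\nabla^ru_n-\nabla^t(\varphi w_n)\|\le C\big(R^r\|u_n\|+R^{-t}\|\nabla^ru_n\|\big),$$
with $C$ independent of $n$ and $R$. Let $n\to\infty$ and then $R\to\infty$. ∎

**Lemma 2.** *Let $Z\in L$, and suppose that $Z\cdot\nabla^t\psi=0$ a.e. for each $\psi\in C_c^\infty(\Omega)$. If $t=1$, then $Z=0$ a.e. in $\Omega$. If $t<1$, then $Z=0$ a.e. in $\mathbb R^d$.*

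*Proof.* For $t=1$, take $\psi$ equal to $x_i$ on a ball compactly contained in $\Omega$.

For $t<1$, fix $y\in\Omega$ and let $\psi_j\in C_c^\infty(\Omega)$ be a sequence of mollifiers concentrating at $y$. By (1),
$$\nabla^t\psi_j(x)\to\mu_t\frac{y-x}{|y-x|^{d+t+1}}\qquad\text{for every }x\ne y.$$
Hence $Z(x)\cdot(y-x)=0$ for a.e. $x\in\mathbb R^d$. The same holds with $y+\varepsilon e_i$ in place of $y$, for a fixed small $\varepsilon>0$. Subtracting gives $Z_i=0$ a.e. for each $i$. ∎

## 3. Proof of Theorem 1

Write $L=L_{\rm in}\oplus L_{\rm out}$, where fields in $L_{\rm in}$ vanish a.e. outside $\Omega$ and fields in $L_{\rm out}$ vanish a.e. in $\Omega$. Note that $V_1\subset L_{\rm in}$. For $0<t\le1$ put
$$T_n^t=A_nP_t+(I-P_t)=I+(A_n-I)P_t .$$

These operators have uniformly bounded inverses. Indeed, write $X=W+W'$ with $W\in V_t$ and $W'\in V_t^\perp$. The equation $T_n^tX=Y$ is then equivalent to
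$$P_tA_nW=P_tY,\qquad W'=Y-A_nW .$$
By Lax–Milgram the first equation has a unique solution, and $\|W\|\le\|Y\|/\alpha$. The second equation then determines $W'\in V_t^\perp$.

Define
$$S_n^t=(T_n^t)^{-1}(A-A_n),\qquad G_t=\{F\in L:\ S_n^tF\rightharpoonup0\}.$$
Since the $S_n^t$ are uniformly bounded, $G_t$ is a closed subspace of $L$.

**Step 1: $A_n$ $H^t$-converges to $A$ if and only if $V_t\subset G_t$.**

With $u_n,u$ as in (2), put $F_n=\nabla^tu_n$ and $F=\nabla^tu$. As $f$ ranges over $H^{-t}(\Omega)$, $F$ ranges over all of $V_t$. We have $F_n-F\in V_t$, and (2) gives $AF-A_nF_n\in V_t^\perp$. So $T_n^t$ maps the sum of these two fields to
$$A_n(F_n-F)+(AF-A_nF_n)=(A-A_n)F.$$
In other words,
$$S_n^tF=(F_n-F)+(AF-A_nF_n)\in V_t\oplus V_t^\perp .$$
This tends weakly to $0$ if and only if both components do. That is the condition defining $H^t$-convergence.

**Step 2: $G_t$ is independent of $t$ and invariant under cut-offs.**

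Let $r,t\in(0,1]$ and $\varphi\in C_c^\infty(\mathbb R^d\setminus\partial\Omega)$. Since $\varphi$ commutes with $A_n$,
$$T_n^t\varphi-\varphi T_n^r=(A_n-I)(P_t\varphi-\varphi P_r).$$
Multiply by $(T_n^t)^{-1}$ on the left and apply the result to $S_n^rF$. This gives
$$\varphi S_n^rF-S_n^t(\varphi F)=(T_n^t)^{-1}(A_n-I)\,(P_t\varphi-\varphi P_r)\,S_n^rF .$$
If $F\in G_r$, the right side tends to $0$ in norm by Lemma 1, and so $S_n^t(\varphi F)\rightharpoonup0$. Thus
$$\varphi\,G_r\subset G_t.\tag{3}$$
Since $|\partial\Omega|=0$, we may let $\varphi\to1$ boundedly and almost everywhere. As $G_t$ is closed, we obtain $G_r\subset G_t$ for all $r,t$. So all the $G_t$ equal one space $G$, and $\varphi G\subset G$.

**Step 3: $H^s$-convergence means $G=L$, and $H$-convergence means $L_{\rm in}\subset G$.**

Suppose that $V_t\subset G$, and let $Z\perp G$. By Step 2,
$$\int\varphi\,Z\cdot\nabla^t\psi=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^d\setminus\partial\Omega),\ \psi\in C_c^\infty(\Omega).$$
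Hence $Z\cdot\nabla^t\psi=0$ a.e., and Lemma 2 applies. For $t=s$ it gives $G^\perp=\{0\}$, that is, $G=L$. For $t=1$ it gives $G^\perp\subset L_{\rm out}$, that is, $L_{\rm in}\subset G$. The converse implications are trivial, because $V_s\subset L$ and $V_1\subset L_{\rm in}$. The claim now follows from Step 1.

**Step 4: weak-$*$ convergence outside $\Omega$ means $L_{\rm out}\subset G$.**

The operator $T_n^1$ is the identity on $L_{\rm out}\subset V_1^\perp$. Therefore
$$S_n^1F=(A-A_n)F\qquad\text{for }F\in L_{\rm out}.\tag{4}$$
So $L_{\rm out}\subset G_1$ if and only if $\int(A-A_n)F\cdot F'\to0$ for all $F,F'\in L_{\rm out}$. Every $L^1$ function is a product of two $L^2$ functions, so this is weak-$*$ convergence on $\mathbb R^d\setminus\Omega$. That set differs from $\mathbb R^d\setminus\overline\Omega$ by a null set.

Finally, $G=L$ if and only if $G$ contains both $L_{\rm in}$ and $L_{\rm out}$. By Steps 3 and 4, this is Theorem 1. ∎

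## 4. Supplement: arbitrary bounded open sets

The hypothesis $|\partial\Omega|=0$ is essential to the argument of [2]. One more lemma removes it, provided the boundary is counted as part of the exterior. Write $\Omega^c=\mathbb R^d\setminus\Omega$.

**Theorem 2.** *Let $\Omega$ be any nonempty bounded open set, $0<s<1$ and $A_n,A\in\mathcal M$. Then $A_n$ $H^s$-converges to $A$ if and only if $A_n|_\Omega$ $H$-converges to $A|_\Omega$ and $A_n\overset{*}{\rightharpoonup}A$ in $L^\infty(\Omega^c;\mathbb R^{d\times d})$.*

**Lemma 3.** *If $u_n\rightharpoonup0$ in $H_0^s(\Omega)$, then $\int_{\Omega^c}|g|\,|\nabla^su_n|\to0$ for every $g\in L^2(\Omega^c)$.*

*Proof.* Consider the increasing compact sets
$$K_j=\{x\in\Omega^c:\ |x|\le j,\ \ |B_\rho(x)\setminus\Omega|\ge\rho^d/j\ \text{ for all }\rho>0\}.$$
Since $\Omega$ is bounded, every Lebesgue density point of $\Omega^c$ lies in some $K_j$. Hence bounded functions supported in some $K_j$ are dense in $L^2(\Omega^c)$. As $\|\nabla^su_n\|$ is bounded, it suffices to prove $\int_K|\nabla^su_n|\to0$ for each nonempty $K=K_j$.

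For $y\in\Omega$ put $\delta(y)=\operatorname{dist}(y,K)>0$. Let $x_0\in K$ be nearest to $y$. Integrating only over $B_{\delta(y)}(x_0)\setminus\Omega$ gives
$$\int_{\Omega^c}|x-y|^{-d-2s}\,dx\ge c\,\delta(y)^{-2s},\qquad c=2^{-d-2s}/j .$$
Every $u\in H_0^s(\Omega)$ vanishes a.e. on $\Omega^c$. We therefore get the Hardy inequality
$$c\int_\Omega u^2\delta^{-2s}\le\iint\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dx\,dy=C\|\nabla^su\|^2.\tag{5}$$
The equality is the usual Fourier expression for the Gagliardo seminorm [6, Proposition 3.4].

Next, for $u\in C_c^\infty(\Omega)$, formula (1) gives
$$\int_K|\nabla^su|\le\mu_s\int_\Omega|u(y)|\int_{|x-y|\ge\delta(y)}|x-y|^{-d-s}\,dx\,dy=C\int_\Omega|u|\,\delta^{-s}.$$
By (5) and density, this extends to all $u\in H_0^s(\Omega)$. Split the last integral at $\delta=\varepsilon$, and use Cauchy–Schwarz and (5):
$$\int_K|\nabla^su_n|\le C\varepsilon^{-s}\|u_n\|+C\,\big|\{y\in\Omega:\delta(y)<\varepsilon\}\big|^{1/2}\,\|\nabla^su_n\|.$$
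The first term tends to $0$ as $n\to\infty$, by (A). The second tends to $0$ as $\varepsilon\to0$, uniformly in $n$, because $\delta>0$ on $\Omega$ and $|\Omega|<\infty$. ∎

*Proof of Theorem 2.* Step 1, the inclusion (3) and the formula (4) did not use $|\partial\Omega|=0$. We show that each $G_t$ is invariant under all of $C_c^\infty(\mathbb R^d)$, and that $G_s=G_1$. Steps 3 and 4 then apply, with $\varphi\in C_c^\infty(\mathbb R^d)$ and with $\Omega^c$ as the exterior.

*Invariance.* For $\varphi\in C_c^\infty(\mathbb R^d)$ and $u\in H_0^t(\Omega)$, fact (B) gives $\operatorname{dist}(\varphi\nabla^tu,V_t)\le C\|u\|$. So when $r=t$, Lemma 1 holds for every such $\varphi$, and hence so does (3).

*Equality.* Let $\varphi\to\mathbf 1_\Omega$ boundedly in (3), with $\varphi\in C_c^\infty(\Omega)$. This gives $\mathbf 1_\Omega G_r\subset G_t$ for all $r,t$. Hence
$$G_t=(G_t\cap L_{\rm in})\oplus(G_t\cap L_{\rm out}),$$
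and the first summand is independent of $t$. To compare the second summands, take $F\in L_{\rm out}$ and put
$$X_n=S_n^sF,\qquad Y_n=S_n^1F=(A-A_n)F\in L_{\rm out}.$$
Then $Y_n=T_n^sX_n=X_n+(A_n-I)P_sX_n$.

If $X_n\rightharpoonup0$, test this identity against fields in $L_{\rm out}$ and apply Lemma 3 to the fractional gradients $P_sX_n$. This gives $Y_n\rightharpoonup0$.

Conversely, if $Y_n\rightharpoonup0$, Lemma 3 gives
$$\|P_sY_n\|^2=\int Y_n\cdot P_sY_n\le2\beta\int_{\Omega^c}|F|\,|P_sY_n|\to0 .$$
So $Y_n-X_n=(T_n^s)^{-1}(A_n-I)P_sY_n\to0$, and $X_n\rightharpoonup0$. Thus $G_s=G_1$. ∎
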